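# A short proof that torsion-freeness is undecidable in SL₄(ℤ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Rauzy proved that no algorithm decides whether a finitely generated subgroup of $\mathrm{SL}_4(\mathbb Z)$ is torsion-free. Their proof modifies Kharlampovich's solvable group with unsolvable word problem. We give a half-page reduction from the word problem of an arbitrary finitely presented group, so that the classical Novikov–Boone theorem suffices.

## 1. Introduction

**Theorem 1** (Dong–Rauzy [3, Theorem 1]). *No algorithm decides, given a finite tuple of matrices in $\mathrm{SL}_4(\mathbb Z)$, whether the group they generate is torsion-free.*

**The known proof.** Theorem 1 answers a question of Gardam. To my knowledge, the proof in [3] is the only previous one. It has two parts.

1. It constructs a finitely presented group in which one cannot decide whether a central element is a square [3, §2]. Correcting a suggestion of Sapir, the authors delete some relations from Kharlampovich's group [4], which simulates a Minsky machine. They use the internal structure of that group and the solvability of the word problem in abelian-by-nilpotent groups. The reader must also check that the argument in [5, pp. 333–343] survives the deletion.
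2. It extends Mihailova's subgroup [6] of a product of two free groups by an element that interchanges the factors. A coset calculation then relates torsion to square roots [3, §4].

**What is new.** We replace both parts by one direct reduction, Theorem 2 below, which works for *every* finite presentation. It needs no special group, no hypothesis on central elements or orders of elements, and no square-root problem. We adjoin to Mihailova's subgroup a single matrix carrying a minus sign. The only possible nontrivial torsion element is then $-I$. When $-I$ has to be excluded, a two-line computation with rational functions does it.

Besides the fact that free groups are torsion-free, the proof uses two classical results.

- **Novikov–Boone** [7, 1]. There is a finitely presented group with undecidable word problem.
- **Sanov** [8]. The matrices $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a free group. Hence the matrices $A^iBA^{-i}$, $1\le i\le n$, freely generate a free subgroup of $\mathrm{SL}_2(\mathbb Z)$ of rank $n$.

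Section 2 contains the whole proof. Section 3, which is not needed for Theorem 1, gives short proofs of Theorems 2 and 3 of [3] and sharpens the latter.

**Sources of the ideas.** The subgroup $M$ below and the normality argument in Step 2 are Mihailova's [6]. Slofstra [9, Corollary 3.3] encodes the word problem in the collapse of a central involution by equating that involution with a commutator. We use the same idea, with an explicit action in place of his auxiliary group constructions. The action rests on the familiar Pauli relation: multiplication by $z$ anticommutes with the substitution $z\mapsto -z$. A related earlier result, not used here, is Bridson and Miller's theorem that first homology is not computable for finitely generated subgroups of a product of two free groups [2].

## 2. The proof

Let $H=\langle X\mid R\rangle$ be any finitely presented group. Let $F$ be the free group on $X\cup\{s,t\}$, where $s,t$ are two new letters. Using Sanov's matrices, regard $F$ as a subgroup of $\mathrm{SL}_2(\mathbb Z)$. For $u,v\in F$ write

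$$
(u,v)=\begin{pmatrix}u&0\\0&v\end{pmatrix}\in \mathrm{SL}_4(\mathbb Z),
\qquad [u,v]=uvu^{-1}v^{-1}.
$$

Let $I$ be the $4\times4$ identity matrix, and note that $-I\in\mathrm{SL}_4(\mathbb Z)$. Let $M$ be the group generated by the finitely many matrices

$$
(y,y)\quad (y\in X\cup\{s,t\}),\qquad\qquad (r,1)\quad (r\in R).
\tag{1}
$$

For a word $w$ in $X^{\pm1}$, put

$$
c=[t,[w,s]],\qquad\qquad G_w=\big\langle\, M,\ -(c,1)\,\big\rangle\le \mathrm{SL}_4(\mathbb Z).
$$

**Theorem 2.** *If $w=1$ in $H$, then $G_w$ contains $-I$. If $w\ne1$ in $H$, then $G_w$ is torsion-free.*

*Proof.* **Step 1: only $-I$ can be a nontrivial torsion element.** Every element of $G_w$ has the form $\varepsilon\,(u,v)$ with $\varepsilon=\pm1$ and $u,v\in F$. If it has finite order, so does its square $(u^2,v^2)$. Since $F$ is torsion-free, this forces $u=v=1$.

**Step 2: if $w=1$ in $H$, then $-I\in G_w$.** The subgroup $N=\{u\in F:(u,1)\in M\}$ contains $R$. It is normal in $F$, because $M$ contains $(v,v)$ for every $v\in F$. So $N$ contains $w$, and therefore also $c=[t,[w,s]]$. Thus $G_w$ contains both $(c,1)$ and $-(c,1)$, and hence $-I$.

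**Step 3: if $w\neq1$ in $H$, then $-I\notin G_w$.** Let $K=\mathbb Q(z_h : h\in H)$ be the field of rational functions with one variable for each element of $H$. Since $F$ is free, we can define an action $\rho$ of $F$ on $K$ by $\mathbb Q$-linear bijections as follows:

- each $x\in X$ acts as the field automorphism $z_h\mapsto z_{xh}$;
- $s$ acts as multiplication by $z_1$;
- $t$ acts as the field automorphism that negates $z_1$ and fixes the other variables.

Every $r\in R$ acts trivially. If $\alpha$ is a field automorphism and $m_f$ is multiplication by $f\ne0$, then $\alpha m_f\alpha^{-1}=m_{\alpha(f)}$, so

$$
[\alpha,m_f]=m_{\alpha(f)/f}.
$$

Hence $[w,s]$ acts as multiplication by $z_w/z_1$. As $w\ne1$ in $H$, the variables $z_w$ and $z_1$ are distinct, so $t$ negates $z_w/z_1$. The same formula now gives

$$
\rho(c)=-\mathrm{id}_K .
$$

It follows that each generator $(y,y)$, $(r,1)$, $-(c,1)$ of $G_w$ has the form

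$$
\varepsilon\,(u,v)\quad\text{with}\quad \varepsilon=\pm1,\quad u,v\in F,\quad \rho(u)=\varepsilon\,\rho(v).
\tag{2}
$$

Since the action is linear, products and inverses of matrices of this form are again of this form. So every element of $G_w$ has the form (2). But $-I$ does not: if $\varepsilon\,(u,v)=-I$, then $u=v=1$ by Step 1, so $\varepsilon=-1$, and (2) would say $\mathrm{id}_K=-\mathrm{id}_K$. Thus $-I\notin G_w$, and $G_w$ is torsion-free by Step 1. ∎

*Proof of Theorem 1.* By Novikov–Boone, fix a finitely presented $H$ with undecidable word problem. The generators of $G_w$ are computed from $w$ by multiplying fixed integer matrices. (The action $\rho$ plays no part in this computation.) By Theorem 2, an algorithm for torsion-freeness would decide whether $w=1$ in $H$. ∎

The proof also shows that the problem stays undecidable when all generators but one are fixed and the group is promised to have no nontrivial torsion element other than possibly $-I$.

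## 3. Two supplements

In this section $H=\langle X\mid R\rangle$ is a fixed finitely presented group with undecidable word problem.

### Finite quotients

Theorem 3 of [3] says that finitely generated linear groups do not have uniformly computable marked finite quotients. Its proof uses a construction of Bridson and Wilton, and both the dimension and the finite group are allowed to vary. Section 2 gives the result in dimension 4, for the group of order 2.

**Corollary 3.** *No algorithm decides, given $g_1,\dots,g_n\in\mathrm{SL}_4(\mathbb Z)$, whether there is a homomorphism $\langle g_1,\dots,g_n\rangle\to\{\pm1\}$ sending $g_1,\dots,g_{n-1}$ to $1$ and $g_n$ to $-1$.*

*Proof.* Take the matrices (1), followed by $g_n=(c,1)$. If $w=1$ in $H$, then $g_n\in M$ by Step 2, so no such homomorphism exists. If $w\ne1$ in $H$, then by Step 3 every $(u,v)\in\langle g_1,\dots,g_n\rangle$ satisfies $\rho(u)=\varepsilon\rho(v)$ for a unique sign $\varepsilon$. The map $(u,v)\mapsto\varepsilon$ is the required homomorphism. ∎

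If the homomorphism does not exist, a search through the relations among the $g_i$ eventually shows this. So Corollary 3 also rules out an algorithm that lists all marked finite quotients of a given finitely generated subgroup of $\mathrm{SL}_4(\mathbb Z)$.

### Square roots

The other use of Kharlampovich's group in [3] can also be avoided. Here we keep the factor-swapping matrix from [3, §4].

**Proposition 4** (Dong–Rauzy [3, Theorem 2]). *There is a finitely generated $\Gamma\le\mathrm{SL}_4(\mathbb Z)$ such that no algorithm decides whether a given element of $\Gamma$ is a square in $\Gamma$.*

*Proof.* Let $E\le F$ be the free group on $X\cup\{t\}$, and let $Q=H\times\langle t\rangle$ be its natural finitely presented quotient. Put

$$
P=\{(u,v): u,v\in E,\ u=v\text{ in }Q\}.
$$

Since $(u,v)=(uv^{-1},1)(v,v)$, the argument of Step 2 shows that $P$ is generated by the $(y,y)$ with $y\in X\cup\{t\}$ and the $(r,1)$ with $r$ a defining relator of $Q$. Let $\sigma=\left(\begin{smallmatrix}0&I_2\\ I_2&0\end{smallmatrix}\right)\in\mathrm{SL}_4(\mathbb Z)$. Then $\Gamma=P\cup P\sigma$ is a finitely generated group, and $((u,v)\sigma)^2=(uv,vu)$.

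For a nonempty reduced word $w$ in $X^{\pm1}$, let $\gamma=(twt,\,wt^2)\in P$. It suffices to show that $\gamma$ is a square in $\Gamma$ exactly when $w=1$ in $H$.

If $w=1$ in $H$, then $(t,wt)\sigma$ lies in $\Gamma$ and has square $\gamma$.

Conversely, suppose $\gamma$ is a square in $\Gamma$. The word $a=wt^2$ is cyclically reduced and consists of one block of $X$-letters and one block of $t$'s. So it is not a proper power in $E$, and its centralizer in $E$ is $\langle a\rangle$. In particular, the square root of $\gamma$ is not in $P$. Thus $uv=twt$ and $vu=a$ for some $(u,v)\in P$.

Now $uau^{-1}=uv=tat^{-1}$, so $u=ta^k$ for some $k\in\mathbb Z$. The exponent sums of $t$ in $u$ and $v$ are equal and add up to $2$, so $1+2k=1$. Hence $u=t$ and $v=wt$. Since $u=v$ in $Q$, we get $w=1$ in $H$. ∎
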